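# A short proof of the Bergman kernel formula for monomial polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarti, Cinzori, Gaidhane, Gregory and Wright computed the Bergman kernel of every monomial polyhedron as a rational function in lowest terms. We give a short elementary proof of their full theorem. The Laurent coefficients of the kernel are products of ramp functions. Multiplying by the denominator takes a second difference of each ramp, which turns it into a tent function. No cancellation is possible, because the numerator is positive at $(1,\dots,1)$, where every irreducible factor of the denominator vanishes.

## 1. The theorem

Exponents are row vectors, $z^\alpha=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$ with $0^0=1$, and $\mathbf 1=(1,\dots,1)$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, entrywise for vectors and matrices.

Let $B=(b^j_k)$ be an $n\times n$ integer matrix with rows $b^1,\dots,b^n$ and determinant $d>0$. Let $A=\operatorname{adj}B$, with columns $a_1,\dots,a_n$. Thus
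$$AB=BA=dI,\qquad \det A=d^{\,n-1}.$$
The set on which all the monomials $z^{b^j}$ are defined and have modulus less than $1$ is
$$U=\bigl\{z\in\mathbb C^n:\ |z^{b^j_+}|<|z^{b^j_-}|\ \text{ for } 1\le j\le n\bigr\}.$$
When $U$ is bounded, it is called a *monomial polyhedron*.

Let $D_d(r)$ be the coefficient of $x^r$ in $(1+x+\dots+x^{d-1})^2$. These coefficients are $1,2,\dots,d,\dots,2,1$, so
$$D_d(r)=(d-|r-d+1|)_+\qquad(r\in\mathbb Z). \tag{1}$$
For $\nu\in\mathbb Z^n$ put
$$C_B(\nu)=\prod_{j=1}^n D_d\bigl((\nu-2\cdot\mathbf 1B_-+\mathbf 1)a_j-1\bigr).$$
Finally, put $s=\mathbf 1(B_++B_-)$, so that $s_k=\sum_j|b^j_k|$, and put $\xi_k=\lceil s_k/d\rceil$.

**Theorem.** *Let*
$$N(t)=\sum_{\nu\in\mathbb Z^n}C_B(\nu)\,t^\nu,\qquad Q(t)=\prod_{j=1}^n\bigl(t^{b^j_-}-t^{b^j_+}\bigr)^2 .$$

**(a)** *If $C_B(\nu)\neq0$, then*
$$0\le \xi_k-1\le\nu_k\le 2s_k-1-\xi_k\qquad(1\le k\le n).$$
*In particular, $N$ is a polynomial.*

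**(b)** *For $p,q\in U$ and $t_k=p_k\overline{q_k}$, the Bergman kernel of $U$ is*
$$K_U(p,q)=\frac1{\pi^n d^{\,n-1}}\cdot\frac{N(t)}{Q(t)} .$$

**(c)** *If $\gcd(b^j)=1$ for every $j$, then $N$ and $Q$ have no nonconstant common factor in $\mathbb C[t_1,\dots,t_n]$.*

This contains the main theorem of [CCGGW], which assumes throughout that $U$ is bounded and that $\gcd(b^j)=1$ for all $j$.

## 2. Previous work and what is new

Edholm [E] computed the kernel of $\{|z_1|^\gamma<|z_2|<1\}$ when $\gamma$ or $1/\gamma$ is a positive integer. Edholm and McNeal [EMc] treated rational $\gamma$ by splitting the monomial series into subseries and summing each one. Chakrabarti, Konkel, Mainkar and Miller [CKMM] introduced $D_d$ and treated a higher-dimensional family, using the monomial series on a model domain and then Bell's transformation law for proper maps. Bender, Chakrabarti, Edholm and Mainkar [BCEM] represented every monomial polyhedron as a finite quotient of a product of discs and punctured discs, and proved that its kernel is rational. Almughrabi [A] found the formula for $n=2$.

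The general theorem is due to Chakrabarti, Cinzori, Gaidhane, Gregory and Wright [CCGGW], and theirs is the only earlier proof of it that I know. The later papers [EMa] and [DF] study the numerator and its zeros for rational Hartogs triangles.

The contribution of this note is the proof, which simplifies each part of the argument.

| Part | Proof in [CCGGW] | Proof here |
|---|---|---|
| Formula | The quotient theorem of [BCEM], Bell's law, branches of fractional powers, the orders of the projections of the deck group, and a sum over that group | One exponential integral and a second difference |
| Exponent bounds | A system of two-sided matrix inequalities | The triangle inequality |
| No cancellation | A lower bound for the kernel near the boundary, based on the Ohsawa–Takegoshi theorem | Evaluation at $t=\mathbf 1$ |
| Irreducibility of the binomials | Gauss's lemma and radical extensions of a function field | A count of weighted degrees |

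The individual tools are classical. Clearing the denominator of a series supported on a simplicial cone is standard in lattice point enumeration [BR, Chapter 3]. Identity (4) below is the usual formula for the linear B-spline. The lemma in Step 4 is a case of Ostrowski's Newton polytope argument (see [G]), and we prove it in full. For rational Hartogs triangles, Deng and Fu [DF] rewrote Almughrabi's formula in the centered form (5) and bounded its exponents by the triangle inequality. Here (5) is derived directly, in every dimension.

## 3. Proof

We use one textbook fact. On a Reinhardt domain $\Omega$, for points $p,q$ with nonzero coordinates,
$$K_\Omega(p,q)=\sum_{\alpha\in\mathbb Z^n}\frac{t^\alpha}{\|z^\alpha\|^2},\qquad t_k=p_k\overline{q_k}. \tag{2}$$
The norm is that of $L^2(\Omega)$, terms with infinite norm are zero, and the series converges absolutely. (See, for example, [CKMM, §2.1].)

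We recall the reason. Every holomorphic $f$ on $\Omega$ has a locally uniformly convergent Laurent expansion $\sum c_\alpha z^\alpha$ [JP, Chapter 1]. Integrating Parseval's identity on tori over the radii gives $\|f\|^2=\sum|c_\alpha|^2\|z^\alpha\|^2$. A monomial of finite norm is holomorphic on $\Omega$, since a negative power of $z_k$ prevents square integrability near any point with $z_k=0$. Hence the monomials of finite norm form an orthogonal basis of the Bergman space, and (2) is the expansion of the kernel in that basis.

### Step 1. The Laurent coefficients are products of ramps

Let $U^*$ be the set of points of $U$ with no zero coordinate. It is dense and of full measure in the open set $U$. Write $z_k=e^{-x_k/2+i\theta_k}$, with $x$ a real column vector. Then $U^*$ is given by the entrywise inequality $Bx>0$, which describes a nonempty convex cone. So $U$ is connected and is a Reinhardt domain.

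The area element in the variable $z_k$ is $\frac12e^{-x_k}\,\mathrm dx_k\,\mathrm d\theta_k$. The substitution $x=Ay$ has Jacobian $d^{\,n-1}$ and turns $Bx>0$ into $y>0$. Hence, for $m\in\mathbb Z^n$,
$$\|z^{m-\mathbf 1}\|^2=\pi^n\int_{Bx>0}e^{-mx}\,\mathrm dx=\pi^nd^{\,n-1}\prod_{j=1}^n\int_0^\infty e^{-(ma_j)y_j}\,\mathrm dy_j .$$
The $j$-th integral equals $1/(ma_j)$ if $ma_j>0$ and is infinite otherwise. In both cases its reciprocal is $(ma_j)_+$. So for $p,q\in U^*$, formula (2) reads
$$\pi^nd^{\,n-1}K_U(p,q)=\sum_{m\in\mathbb Z^n}\ \prod_{j=1}^n(ma_j)_+\ t^{m-\mathbf 1}. \tag{3}$$

### Step 2. Multiplying by $Q$ turns ramps into tents

Since $b^j=b^j_+-b^j_-$, we have
$$Q(t)=t^{s}\prod_{j=1}^n\bigl(t^{b^j}-2+t^{-b^j}\bigr).$$
Multiplying an absolutely convergent series $\sum_mF(m)t^{m-\mathbf 1}$ by $t^{b^j}-2+t^{-b^j}$ replaces $F(m)$ by
$$F(m-b^j)-2F(m)+F(m+b^j).$$
Because $BA=dI$, the shift $m\mapsto m\pm b^j$ changes $ma_j$ by $\pm d$ and leaves every other $ma_i$ unchanged. This multiplication therefore affects only the $j$-th factor of the coefficient in (3). Its effect on that factor is given by
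$$(x-d)_+-2x_++(x+d)_+=(d-|x|)_+ . \tag{4}$$
(On the four intervals cut out by $-d,0,d$, both sides equal $0$, $d+x$, $d-x$, $0$ respectively.) Doing this for $j=1,\dots,n$ and then multiplying by $t^s$ gives
$$\pi^nd^{\,n-1}Q(t)K_U(p,q)=\sum_{m\in\mathbb Z^n}\ \prod_{j=1}^n\bigl(d-|ma_j|\bigr)_+\ t^{m+s-\mathbf 1}. \tag{5}$$

The right side is $N(t)$. Indeed, if $\nu=m+s-\mathbf 1$, then $\nu-2\cdot\mathbf 1B_-+\mathbf 1=m+\mathbf 1B$. Since $\mathbf 1Ba_j=d$, formula (1) gives
$$C_B(m+s-\mathbf 1)=\prod_{j=1}^nD_d(ma_j+d-1)=\prod_{j=1}^n\bigl(d-|ma_j|\bigr)_+ . \tag{6}$$

### Step 3. Proof of (a) and (b)

Suppose $C_B(\nu)\ne0$, and write $\nu=m+s-\mathbf 1$. By (6), the integers $ma_j$ satisfy $|ma_j|\le d-1$. Since $d\cdot m=(mA)B$,
$$d\,|m_k|=\Bigl|\sum_j(ma_j)\,b^j_k\Bigr|\le(d-1)s_k .$$
As $m_k=\nu_k+1-s_k$ is an integer, this gives $|\nu_k+1-s_k|\le s_k-\xi_k$. Also $\xi_k\geq1$, because $B$ has no zero column. This proves (a).

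For all $p,q\in U$ we have $|t^{b^j_+}|<|t^{b^j_-}|$, so $Q(t)\ne0$. Thus (5) proves (b) on $U^*\times U^*$. Since $N$ is a polynomial, (b) extends to $U\times U$ by continuity.

### Step 4. Proof of (c)

**Lemma.** *If $b\in\mathbb Z^n$ and $\gcd(b)=1$, then $P=t^{b_-}-t^{b_+}$ is irreducible in $\mathbb C[t_1,\dots,t_n]$.*

*Proof.* Given a real column vector $w$, assign to $t^\alpha$ the weight $\alpha w$. For a nonzero polynomial $f$, let $W_w(f)$ be the highest weight of a term of $f$ minus the lowest. The highest-weight part of a product is the product of the highest-weight parts, and likewise for the lowest. So $W_w(fg)=W_w(f)+W_w(g)$.

Suppose $P=fg$. Since $P$ has two terms, one of the factors, say $f$, contains two distinct monomials $t^\alpha$ and $t^\beta$. Then for every $w$,
$$|(\alpha-\beta)w|+W_w(g)\le W_w(P)=|bw| .$$
Taking all $w$ orthogonal to $b$ shows that $\alpha-\beta=\lambda b$ for some real $\lambda\neq0$. Since $\gcd(b)=1$, the number $\lambda$ is an integer, so $|\lambda|\ge1$. The inequality now forces $W_w(g)=0$ for every $w$, so $g$ has a single term. No variable divides both terms of $P$, so $g$ is constant. ∎

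By the lemma, the irreducible factors of $Q$ are, up to constants, the binomials $t^{b^j_-}-t^{b^j_+}$. Each of them vanishes at $t=\mathbf 1$. By (6), all coefficients of $N$ are nonnegative, and the one with $m=0$ equals $d^n$. Hence $N(\mathbf 1)>0$, and none of these binomials divides $N$. This proves (c) and completes the proof of the theorem. ∎

## 4. Remarks

**The gcd condition is necessary in (c).** Suppose that some row of $B$ has gcd greater than $1$. Dividing each row by its gcd gives a matrix $B'$ that defines the same domain and whose denominator $Q'$ has smaller degree than $Q$. By (b), applied to both matrices, $N/Q$ is a constant multiple of $N'/Q'$. So $N/Q$ is not in lowest terms.

**Symmetry.** The coefficient (6) is even in $m$, so
$$N(t)=t^{2(s-\mathbf 1)}N(t_1^{-1},\dots,t_n^{-1}).$$
For rational Hartogs triangles, setting $t_1=t_2$ recovers the palindromic identity of Edholm and Mathew [EMa].

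**An example.** Take
$$B=\begin{pmatrix}1&-2\\-1&4\end{pmatrix},\qquad A=\begin{pmatrix}4&2\\1&1\end{pmatrix},\qquad d=2,\qquad s=(2,6).$$
The integer solutions of $|4m_1+m_2|\le1$ and $|2m_1+m_2|\le1$ are $(0,0)$, $\pm(0,1)$ and $\pm(1,-3)$. By (5),
$$K_U(p,q)=\frac{4t_1t_2^5+t_1t_2^6+t_1t_2^4+t_1^2t_2^2+t_2^8}{2\pi^2\,(t_2^2-t_1)^2\,(t_1-t_2^4)^2},$$
in agreement with [A, Example 2].

## References

[A] R. Almughrabi, *Bergman kernels of two dimensional monomial polyhedra*, arXiv:2303.14268.

[BCEM] C. Bender, D. Chakrabarti, L. Edholm and M. Mainkar, *$L^p$-regularity of the Bergman projection on quotient domains*, Canad. J. Math. 74 (2022), 732–772.

[BR] M. Beck and S. Robins, *Computing the Continuous Discretely*, 2nd ed., Springer, 2015.

[CCGGW] D. Chakrabarti, I. Cinzori, I. Gaidhane, J. Gregory and M. Wright, *Bergman kernels of monomial polyhedra*, arXiv:2308.05834.

[CKMM] D. Chakrabarti, A. Konkel, M. Mainkar and E. Miller, *Bergman kernels of elementary Reinhardt domains*, Pacific J. Math. 306 (2020), 67–93.

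[DF] G. Deng and Q. Fu, *Bergman kernel zeros on rational Hartogs triangles*, arXiv:2611.07480.

[E] L. D. Edholm, *Bergman theory of certain generalized Hartogs triangles*, Pacific J. Math. 284 (2016), 327–342.

[EMa] L. D. Edholm and V. T. Mathew, *Arithmetic properties and zeros of the Bergman kernel on a class of quotient domains*, arXiv:2505.20489.

[EMc] L. D. Edholm and J. D. McNeal, *Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes*, J. Geom. Anal. 27 (2017), 2658–2683.

[G] S. Gao, *Absolute irreducibility of polynomials via Newton polytopes*, J. Algebra 237 (2001), 501–520.

[JP] M. Jarnicki and P. Pflug, *First Steps in Several Complex Variables: Reinhardt Domains*, European Mathematical Society, 2008.
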